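\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ol}{\overline}

\title{Spectral Independence via Orthogonal Decomposition\\ for Matchings and on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, elementary proofs of the spectral independence theorems of Chen, Yang, Yin, and Zhang (2024), by splitting a linear statistic into uncorrelated terms.
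\begin{itemize}
\item For the monomer-dimer model with fugacity $\lambda$, we obtain their bound $2\lambda+1$ on trees and their trade-off with the girth, with a slightly better exponent. The same tool gives the bound $15(2\lambda+1)$ on every simple graph.
\item For the hardcore model on trees with $\lambda<(1-\delta)\e^2$, we obtain their bound $36/\delta^2$.
\end{itemize}
The optimal $\Omega(n^{-1})$ spectral gaps of both models on trees then follow from one induction.
\end{abstract}

\section{Introduction}

The Glauber dynamics is the basic Markov chain for sampling from a Gibbs distribution, and much of its recent analysis goes through \emph{spectral independence}~\cite{ALO20}. For a distribution $\mu$ over the subsets of a finite set, the influence matrix is
\[
\Psi_\mu(i,j):=\Pr_\mu[j\mid i]-\Pr_\mu[j\mid \ol{i}],
\]
where $i$ and $\ol i$ are the events that $i$ is present and absent. One calls $\mu$ \emph{$\eta$-spectrally independent} if $\lambda_{\max}(\Psi_\mu)\le\eta$.

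This eigenvalue is usually bounded by the total influence $\|\Psi_\mu\|_\infty$. Chen, Yang, Yin, and Zhang~\cite{CYYZ24} proved constant bounds for two models in which the total influence is unbounded. Both are defined by a graph $G$ and a fugacity $\lambda>0$.
\begin{itemize}
\item The \emph{monomer-dimer model} draws a matching $M$ of $G$ with probability proportional to $\lambda^{|M|}$.
\item The \emph{hardcore model} draws an independent set $S$ of $G$ with probability proportional to $\lambda^{|S|}$.
\end{itemize}
Their proofs use the inversion of product distance matrices, path-trees, decay of total influence, a multivariate optimization, and the field dynamics. Yet spectral independence is only a bound on the variance of linear statistics, which suggests a question.

\begin{center}\itshape
Can these bounds be read off from a direct variance computation?
\end{center}

We show that they can. All the spectral independence and spectral gap bounds below are proved from first principles.

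\paragraph{The monomer-dimer model.}
The first result of~\cite{CYYZ24} concerns trees. We state it with an explicit gap.

\begin{theorem}\label{thm:tree}
For every $\lambda>0$, the monomer-dimer model $\mu$ on a tree with $n\ge2$ vertices satisfies
\[
\lambda_{\max}(\Psi_\mu)\le 2\lambda+1,
\]
and its Glauber dynamics has spectral gap at least $\e^{-2\lambda}/((1+\lambda)(n-1))$.
\end{theorem}

The eigenvalue bound is the case $g=\infty$ of the next theorem. Throughout the paper,
\[
s:=\sqrt{1+\lambda\Delta},\qquad \rho:=1-\frac{2}{s+1},\qquad \rho^\infty:=0 .
\]

\begin{theorem}\label{thm:girth}
For every $\lambda>0$, the monomer-dimer model $\mu$ on a graph of maximum degree $\Delta$ and girth $g\in[3,\infty]$ satisfies
\[
\lambda_{\max}(\Psi_\mu)\le(2\lambda+1)\cdot\min\Bigl\{1+4(s+1)\rho^{\lfloor (g+1)/4\rfloor},\ 15\Bigr\}.
\]
\end{theorem}

In~\cite{CYYZ24} the first bound has the smaller exponent $\lfloor(g-1)/4\rfloor$, and $O(\lambda+1)$ is deduced for $g\ge10\sqrt{\lambda\Delta}\log(\lambda\Delta)$. The second bound gives $O(\lambda+1)$ on every simple graph. We do not know whether $15$ can be replaced by $1$.

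Both bounds come from switching alternating paths between two independent matchings. Theorem~\ref{thm:girth} is proved in Section~\ref{sec:matching}, and the gap in Theorem~\ref{thm:tree} in Section~\ref{sec:mixing}.

\paragraph{The hardcore model.}
Efthymiou, Hayes, \v{S}tefankovi\v{c}, and Vigoda~\cite{EHSV23} proved spectral independence on all trees for $\lambda\le1.3$. The following theorem of~\cite{CYYZ24} extends the range to $\e^2$.

\begin{theorem}\label{thm:hardcore}
Let $\delta\in(0,1/10)$ and $0<\lambda<(1-\delta)\e^2$. The hardcore model $\mu$ on a tree with $n$ vertices satisfies
\[
\lambda_{\max}(\Psi_\mu)\le\frac{36}{\delta^2}.
\]
Its Glauber dynamics has spectral gap $\Omega_\delta(n^{-1})$, and mixing time $O_{\Delta,\delta}(n\log n)$ when the maximum degree is $\Delta$.
\end{theorem}

Here a Neumann series replaces the analysis of the inverse matrix, and the inequality $\log z\le z-1$ replaces the multivariate optimization. The eigenvalue bound is proved in Section~\ref{sec:hardcore} and the rest in Section~\ref{sec:mixing}. As in~\cite{CYYZ24}, the mixing time is deduced from the general theorem of Chen, Liu, and Vigoda~\cite{CLV21} and from path coupling. These are the only results we import. We do not revisit the two lower-bound constructions of~\cite{CYYZ24}.

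\subsection{Related work}

\paragraph{Approximate inverse.}
The matrix $Q$ in Section~\ref{sec:girth} is, up to scaling, the approximate inverse of~\cite{CYYZ24}. It is also the Hessian of the Bethe free energy; see~\cite{WF09}. The statements of Lemmas~\ref{lem:star} and~\ref{lem:local}, the criterion in Lemma~\ref{lem:vertex}, and the idea of sorting edges by the nearer endpoint are also due, in essence, to~\cite{CYYZ24}. What we add for the girth bound is that the error of $Q$ is a second difference of four expectations, which an alternating path controls directly.

\paragraph{Matchings on general graphs.}
Chen, Chen, and Zhang~\cite{CCZ26} recently proved $O((1+\lambda)^2)$ spectral independence on all simple graphs, as a case of a theorem on Holant measures. They also report independent work of Chihao Zhang and Zihan Zhang. Their bound does not imply the bounds $2\lambda+1$ or $O(\lambda+1)$ above. Their proof combines a recursive coupling, surrogate statistics, random revealing, and a Schur complement. Miao and Yin~\cite{MY26} adapt it to bound the joint covariance of monomers and dimers. Lemma~\ref{lem:free} is an inequality of that kind, and we claim only its short proof. Like these works, it exploits the weak correlation of monomers, which goes back to~\cite{AASV21}.

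\paragraph{Alternating paths and tree recursions.}
Superposing two matchings is classical~\cite{HL72,vdB99}. The two-step contraction in Lemma~\ref{lem:tail} is a probabilistic form of the one in~\cite{BGKNT07,CLV21}. Lemma~\ref{lem:vertex} is a second moment argument of Kesten--Stigum type~\cite{KS66}.

\paragraph{From spectral independence to the gap.}
Lemma~\ref{lem:gap} is a special case of~\cite[Theorem~1.16 and Lemma~1.18]{CCCYZ25}, which builds on the field dynamics~\cite{CFYZ21,CE22}. We write the argument as an induction with no auxiliary chain. A related interpolation in the fugacity appears in~\cite{MY26}.

\section{Preliminaries}

\subsection{Notations and conventions}

Graphs are finite and simple. For a random set with law $\mu$, let $X_i$ be the indicator of the element $i$, and let $\mu_i=\E X_i$. All our marginals lie in $(0,1)$. A \emph{linear statistic} is a function $F=\sum_i a_iX_i$.

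In the monomer-dimer model on $G=(V,E)$, let $m_v=1-\sum_{e\ni v}X_e$ indicate that $v$ is unmatched, and let $p_v=\E m_v$. Conditioning on $m_v=1$ gives the model on $G-v$. For $e=uv$, conditioning on $X_e=0$ gives the model on $G\setminus e$, where only the edge is deleted. Conditioning on $X_e=1$ gives $e$ together with the model on $G-u-v$. Also,
\begin{equation}\label{eq:insert}
\mu_e=\lambda\,\Pr[m_u=m_v=1]\le\lambda p_v .
\end{equation}
We write $\E_K$ and $\mu_f(K)$ for expectations and marginals in the model on a subgraph $K$, where $X_f=0$ for $f\notin K$.

\subsection{Markov chains and mixing time}

A step of the Glauber dynamics resamples one uniformly chosen $X_i$ given the others. The mixing time is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from the worst start. The spectral gap is the infimum of $\mathcal{E}(f)/\Var f$ over nonconstant $f$, where $\mathcal E$ is the Dirichlet form. For the hardcore model on $n$ vertices,
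\begin{equation}\label{eq:dirichlet}
\mathcal{E}(f)=\frac{\lambda}{(1+\lambda)n}\sum_{(S,i)}\mu(S)\bigl(f(S+i)-f(S)\bigr)^2 ,
\end{equation}
summed over the pairs with $i\notin S$ and $S+i:=S\cup\{i\}$ independent. The monomer-dimer model is the hardcore model on the line graph.

\subsection{Spectral independence and variance}

We use the following standard reformulations.

\begin{proposition}\label{prop:dual}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_{\max}(\Psi_\mu)\le\eta$;
\item[(b)] $\Var\bigl(\sum_i a_iX_i\bigr)\le\eta\sum_i\mu_i(1-\mu_i)a_i^2$ for all real $(a_i)$;
\item[(c)] $\sum_i\frac{\Cov(f,X_i)^2}{\mu_i(1-\mu_i)}\le\eta\Var f$ for all functions $f$.
\end{enumerate}
It suffices to check (c) for linear statistics.
\end{proposition}

\begin{proof}
Put $Y_i=(X_i-\mu_i)/\sqrt{\mu_i(1-\mu_i)}$. Since $\Psi_\mu(i,j)=\Cov(X_i,X_j)/\Var X_i$, the matrix $\Psi_\mu$ is similar to $\Cov(Y)$. So (a) and (b) say that the map $b\mapsto\sum_i b_iY_i$ has squared norm at most $\eta$, and (c) says the same of its adjoint. Projecting $f$ onto the span of the $Y_i$ keeps every $\Cov(f,X_i)$ and does not increase the variance.
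\end{proof}

\section{Method of orthogonal decomposition}\label{sec:method}

For matchings, the uncorrelated terms are the components of a symmetric difference. On trees, they are the innovations from parent to child.

\subsection{Edge model}

Let $M,M'$ be independent samples of the monomer-dimer model on $G$. The variables $X_e$ and $m_v$ always refer to $M$. The components of $M\triangle M'$ are alternating paths and cycles. Given a linear statistic $F$, put
\[
w(C):=F(M\cap C)-F(M'\cap C)
\]
for each component $C$. If $m_v=1$, let $P_v$ be the component containing $v$, which is a path starting at $v$, and put $w_v:=w(P_v)$. If $v$ is unmatched in $M'$ too, then $P_v$ is empty and $w_v=0$.

\begin{lemma}[switching]\label{lem:switch}
For distinct vertices $u,v$,
\begin{align}
\E_{G-v}F-\E F&=\E[w_v\mid m_v=1],\label{eq:one}\\
\E_{G-u-v}F-\E F&=\E\bigl[w_u+w_v-w_u\mathbf{1}\{P_u=P_v\}\mid m_u=m_v=1\bigr].\label{eq:two}
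\end{align}
Moreover,
\begin{equation}\label{eq:energy}
\sum_v\E[m_vw_v^2]\le2\Var F .
\end{equation}
\end{lemma}

\begin{proof}
Fix $M\triangle M'$ and $M\cap M'$. Each component can be divided between $M$ and $M'$ in two ways, and all choices give the same $|M|+|M'|$. So the choices are independent and uniform, and changing the choice for $C$ negates $w(C)$.

The left sides of \eqref{eq:one} and \eqref{eq:two} are conditional means of $F(M)-F(M')=\sum_Cw(C)$. The conditioning involves only the components through the named vertices, so all other terms have mean zero. This gives both identities.

Independence of the signs also gives $2\Var F=\E\sum_Cw(C)^2$. Each of the two ends of a path is unmatched in $M$ with probability $1/2$, and $w(C)^2$ does not depend on the choices. Hence the left side of \eqref{eq:energy} is the part of this sum that comes from paths.
\end{proof}

The path $P_v$ is unlikely to be long. Let $|P_v|$ be its number of edges.

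\begin{lemma}\label{lem:tail}
If $G$ has maximum degree at most $\Delta$, then $\Pr[\,|P_v|\ge2j\mid m_v=1]\le\rho^j$ for every integer $j\ge0$.
\end{lemma}

\begin{proof}
Given $m_v=1$, the matchings $M$ and $M'$ are independent samples on $G-v$ and $G$. Let $r_u$ be the probability that a neighbor $u$ of $v$ is unmatched in the model on $G-v$. The path has at least two edges exactly when $M'$ contains some $vu$ and $M$ covers $u$. This has probability
\[
\frac{\lambda\sum_{u\sim v}r_u(1-r_u)}{1+\lambda\sum_{u\sim v}r_u}\le\rho,
\]
because $r(1-r)\le\rho r+(1-\rho)^2/4$ and $\lambda\Delta(1-\rho)^2/4=\rho$. Given that $vu\in M'$ and $uv'\in M$, the remaining edges of $M$ and $M'$ are independent samples on $K-v'$ and $K$, where $K=G-v-u$. The rest of the path is their path from $v'$, so we can induct on $j$.
\end{proof}

\subsection{Vertex model}

Consider the hardcore model on a forest. For an edge $uv$, let $\beta_{uv}$ be the correlation coefficient of $X_u$ and $X_v$.

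\begin{lemma}\label{lem:vertex}
If $\sum_{v\sim u}\beta_{uv}^2\le\theta<1$ for every $u$, then $\lambda_{\max}(\Psi_\mu)\le(1-\sqrt\theta)^{-2}$.
\end{lemma}

\begin{proof}
Root each component, and standardize $X$ to $Y$ as in Proposition~\ref{prop:dual}. Let $\Gamma(v,u)=\beta_{uv}$ if $u$ is the parent of $v$, and $\Gamma(v,u)=0$ otherwise. Put $\xi=Y-\Gamma Y$.

Since spins take two values, $\E[Y_v\mid X_u]=\beta_{uv}Y_u$. By the Markov property, $\xi_v$ therefore has mean zero given all spins outside the subtree of $v$. So the $\xi_v$ are uncorrelated, with variances at most $1$. The matrix $\Gamma^\top\Gamma$ is diagonal with entries at most $\theta$. As $Y=(I-\Gamma)^{-1}\xi$, we get
\[
\lambda_{\max}(\Psi_\mu)=\|\Cov(Y)\|_2\le\|(I-\Gamma)^{-1}\|_2^2\le(1-\sqrt\theta)^{-2}.\qedhere
\]
\end{proof}

\section{Spectral independence in the monomer-dimer model}\label{sec:matching}

Fix a linear statistic $F=\sum_ea_eX_e$. Put $x_e=\Cov(F,X_e)$ and $y_v=\Cov(F,m_v)=-\sum_{e\ni v}x_e$, and define
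\[
A=\sum_e\frac{x_e^2}{\mu_e},\qquad B=\sum_v\frac{y_v^2}{p_v},\qquad N=\sum_e\frac{x_e^2}{\mu_e(1-\mu_e)} .
\]
By Proposition~\ref{prop:dual}(c), our task is to bound $N$ by a multiple of $\Var F$.

\begin{lemma}\label{lem:star}
$2A+B\ge\frac{2\lambda+2}{2\lambda+1}\,N$.
\end{lemma}

\begin{lemma}\label{lem:girth}
$2A+B-N\le\bigl(1+4(s+1)\rho^{\lfloor(g+1)/4\rfloor}\bigr)\Var F$.
\end{lemma}

\begin{lemma}\label{lem:free}
$A+2B\le(2+15\lambda)\Var F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Lemma~\ref{lem:star} gives $N/(2\lambda+1)\le2A+B-N$, so the first bound follows from Lemma~\ref{lem:girth}. For the second, Lemmas~\ref{lem:star} and~\ref{lem:free} give
\[
\frac{N}{2\lambda+1}\le\frac{2A+B}{2\lambda+2}\le\frac{2+15\lambda}{1+\lambda}\Var F\le15\Var F.\qedhere
\]
\end{proof}

We record the identities used below. For $e=uv$, conditioning on $X_e=0$, $X_e=1$ and $m_v=1$ gives
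\begin{equation}\label{eq:means}
\E_{G\setminus e}F=\E F-\frac{x_e}{1-\mu_e},\qquad
\E_{G-u-v}F=\E F+\frac{x_e}{\mu_e}-a_e,\qquad
\E_{G-v}F=\E F+\frac{y_v}{p_v}.
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:sums}
\sum_ex_ea_e=\Var F,\qquad \sum_{e=uv}x_e\Bigl(\frac{y_u}{p_u}+\frac{y_v}{p_v}\Bigr)=-B .
\end{equation}

\subsection{The edges at one vertex (proof of Lemma~\ref{lem:star})}

Fix $v$, and let all sums run over edges at $v$. Put $t=\lambda/(2\lambda+1)$. For real numbers $b_e$, write $\bar b=\sum_e\mu_eb_e$. We claim that
\begin{equation}\label{eq:claim}
\sum_e\mu_e(\mu_e-t)b_e^2\le\tfrac12\bar b^{\,2}.
\end{equation}
This is clear if every $\mu_e\le t$. Otherwise \eqref{eq:insert} gives $p_v>t/\lambda=1-2t$, so $\tau:=\sum_e\mu_e<2t$. Then \eqref{eq:claim} follows from
\[
0\le\sum_{e<f}\mu_e\mu_f(b_e+b_f)^2=\bar b^{\,2}-2\sum_e\mu_e\Bigl(\mu_e-\frac\tau2\Bigr)b_e^2 .
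\]
At most one edge at $v$ is present, so \eqref{eq:claim} and $t<1/2$ give
\[
(1-t)\Var\Bigl(\sum_eb_eX_e\Bigr)=(1-t)\Bigl(\sum_e\mu_eb_e^2-\bar b^{\,2}\Bigr)\le\sum_e\mu_e(1-\mu_e)b_e^2 .
\]
Thus $(X_e)_{e\ni v}$ satisfies Proposition~\ref{prop:dual}(b) with $\eta=1/(1-t)$. Apply (c) to $f=\E[F\mid (X_e)_{e\ni v}]$:
\[
\frac{\lambda+1}{2\lambda+1}\sum_{e\ni v}\frac{x_e^2}{\mu_e(1-\mu_e)}\le\Var f=\sum_{e\ni v}\frac{x_e^2}{\mu_e}+\frac{y_v^2}{p_v}.
\]
Summing over $v$ proves the lemma.\qed

\subsection{A second difference (proof of Lemma~\ref{lem:girth})}\label{sec:girth}

For $e=uv$, write $H=G\setminus e$ and define
\[
R(e,f):=\mu_f(H)-\mu_f(H-u)-\mu_f(H-v)+\mu_f(H-u-v).
\]
Let $\Sigma=\Cov(X)$, so that $x=\Sigma a$. By \eqref{eq:means},
\[
a_e+(Ra)_e=\frac{x_e}{\mu_e}-\frac{x_e}{1-\mu_e}-\frac{y_u}{p_u}-\frac{y_v}{p_v}=(Qx)_e ,
\]
where $Q:=\diag\bigl(\frac1{\mu_e}-\frac1{1-\mu_e}\bigr)+\sum_vp_v^{-1}\mathbf{1}_v\mathbf{1}_v^\top$ and $\mathbf 1_v$ indicates the edges at $v$. This holds for all $a$, so $Q\Sigma=I+R$. The symmetric matrix $\Sigma^{1/2}Q\Sigma^{1/2}$ has the same eigenvalues as $Q\Sigma$, and these are at most $1+\|R\|_\infty$. Hence
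\[
2A+B-N=x^\top Qx\le(1+\|R\|_\infty)\,a^\top\Sigma a=(1+\|R\|_\infty)\Var F .
\]

It remains to bound the absolute row sums of $R$. If $G$ is a forest, then $u$ and $v$ lie in different components of $H$. Each $\mu_f$ is then unaffected by deleting one of the two, so $R=0$.

Otherwise let $j=\lfloor(g+1)/4\rfloor$. Call $f$ \emph{far from $v$} if it lies on no path in $H$ that starts at $v$ and has fewer than $2j$ edges. Every $f$ is far from $u$ or from $v$. If not, $H$ would contain a path from $u$ to $v$ with at most $4j-3$ edges, and $e$ would close a cycle of length at most $4j-2<g$.

Let $K$ be $H$ or $H-u$, and run the construction of Section~\ref{sec:method} on $K$. Applying \eqref{eq:one} to $X_f$ gives $|\mu_f(K)-\mu_f(K-v)|\le\Pr[f\in P_v\mid m_v=1]$. None of the first $2j-1$ edges of $P_v$ is far from $v$, so Lemma~\ref{lem:tail} yields
\[
\sum_{f\text{ far from }v}|\mu_f(K)-\mu_f(K-v)|\le\sum_{k\ge2j}\Pr[\,|P_v|\ge k\mid m_v=1]\le\frac{2\rho^j}{1-\rho}=(s+1)\rho^j .
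\]
Now $R(e,f)$ is the difference of the values of $\mu_f(K)-\mu_f(K-v)$ for the two choices of $K$. So the edges far from $v$ contribute at most $2(s+1)\rho^j$ to $\sum_f|R(e,f)|$. By symmetry the same holds for $u$, and $\|R\|_\infty\le4(s+1)\rho^j$.\qed

\subsection{Graphs of any girth (proof of Lemma~\ref{lem:free})}

On any graph and for any function $f$ of the matching,
\begin{equation}\label{eq:monomer}
\sum_vp_v\bigl(\E[f\mid m_v=1]-\E f\bigr)^2\le2\Var f .
\end{equation}
For linear $f$ this follows from \eqref{eq:one}, \eqref{eq:energy} and Jensen's inequality. The left side depends only on the covariances of $f$ with the $X_e$, so the general case follows by projection, as in Proposition~\ref{prop:dual}.

For $e=uv$, define
\[
\psi_e:=\E F-\E_{G-u}F-\E_{G-v}F+\E_{G-u-v}F=\frac{x_e}{\mu_e}-a_e-\frac{y_u}{p_u}-\frac{y_v}{p_v}.
\]
By \eqref{eq:sums},
\begin{equation}\label{eq:psi}
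A+B-\Var F=\sum_ex_e\psi_e\le\frac A2+\frac12\sum_e\mu_e\psi_e^2 .
\end{equation}
By \eqref{eq:one} and \eqref{eq:two}, $\psi_e=d_{uv}+d_{vu}-c_{uv}$, where
\begin{align*}
d_{uv}&:=\E[w_u\mid m_u=m_v=1]-\E[w_u\mid m_u=1],\\
c_{uv}=c_{vu}&:=\E[w_u\mathbf{1}\{P_u=P_v\}\mid m_u=m_v=1].
\end{align*}
Put $q_{uv}=\Pr[m_u=m_v=1]=\mu_e/\lambda$, and fix $u$. Apply \eqref{eq:monomer} on $G-u$ to $f=\E[w_u\mid M]$ and multiply by $p_u$. This gives
\[
\sum_{v\sim u}q_{uv}d_{uv}^2\le2\,\E[m_uw_u^2].
\]
A nonempty path $P_u$ has only one other end, so Jensen's inequality gives
\[
\sum_{v\sim u}q_{uv}c_{uv}^2\le\E[m_uw_u^2].
\]
Since $G$ is simple, summing these bounds over $u$ covers each edge once in each direction. Using \eqref{eq:energy},
\[
\sum_e\mu_e\psi_e^2\le3\lambda\sum_{e=uv}q_{uv}\bigl(d_{uv}^2+d_{vu}^2+c_{uv}^2\bigr)\le3\lambda(4+1)\Var F .
\]
Substituting into \eqref{eq:psi} proves the lemma.\qed

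\section{Spectral independence in the hardcore model}\label{sec:hardcore}

Put $\theta=1-\delta/3$. The eigenvalue bound in Theorem~\ref{thm:hardcore} follows from Lemma~\ref{lem:vertex} and the next lemma, since $(1-\sqrt\theta)^{-2}\le4/(1-\theta)^2=36/\delta^2$.

\begin{lemma}\label{lem:local}
Let $\delta\in(0,1/10)$ and $0<\lambda<(1-\delta)\e^2$. In the hardcore model on a forest, every vertex $u$ satisfies $\sum_{v\sim u}\beta_{uv}^2\le\min\{\lambda,\theta\}$.
\end{lemma}

\begin{proof}
For $v\sim u$, put $r_v=\Pr[v\mid\ol u]$ and $t_v=\Pr[u\mid\ol v]$. Then $\beta_{uv}^2=\Psi_\mu(u,v)\Psi_\mu(v,u)=r_vt_v$. The branches at $u$ are independent given $\ol u$, so
\begin{equation}\label{eq:recursion}
\frac{t_v}{1-t_v}=\lambda\prod_{v'\sim u,\ v'\ne v}(1-r_{v'}).
\end{equation}
Hence $\sum_vr_vt_v\le\lambda\sum_vr_v\prod_{v'\ne v}(1-r_{v'})\le\lambda$, as the last sum is a probability.

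For the bound $\theta$, let $\ell_v=-\log(1-r_v)$ and $L=\sum_{v\sim u}\ell_v$. It suffices to show that $r_vt_v\le\theta\ell_v/L$ for each $v$. Fix $v$, drop the subscript, and put $k=\ell/r$. The goal is then $L\le\theta k/t$.

By \eqref{eq:recursion}, $L=\log\lambda+\ell+\log\frac{1-t}{t}$. Apply $\log z\le z-1$ to $z=\theta k(1-t)/t$, and use $\log(\lambda/\theta)\le2-2\delta/3$. This gives
\[
L\le\frac{\theta k}{t}+1+\frac\delta3(k-2)-h,\qquad\text{where } h:=\log k+k-\ell .
\]
So we need $h\ge1+\frac\delta3(k-2)$. View $k=\ell/(1-\e^{-\ell})$ and $h$ as functions of $\ell$. Then
\[
h(0+)=1,\qquad h'(\ell)=\frac1\ell-\frac{\ell}{4\sinh^2(\ell/2)}\ge0 .
\]
Thus $h\ge1$, which settles the case $k\le2$. If $k>2$, then $\ell>3/2$, because $k$ is increasing and $k(3/2)<2$. Hence $h\ge h(3/2)>1.08$. On the other hand, $r\le\lambda/(1+\lambda)$ gives $k\le\ell+1\le\log(1+\lambda)+1<4$, so $\frac\delta3(k-2)<0.07$.
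\end{proof}

\section{Fast mixing of Glauber dynamics}\label{sec:mixing}

Our bounds on spectral independence tend to $1$ as the fugacity tends to $0$. We can therefore integrate them from $0$, with no separate argument for small fugacities.

\begin{lemma}\label{lem:gap}
Let $G$ have $n$ vertices, and let $\eta:(0,\lambda]\to[1,\infty)$ be continuous with $J:=\int_0^\lambda\frac{\eta(t)-1}{t}\,dt<\infty$. Suppose that at each fugacity $t\le\lambda$, the hardcore model on every induced subgraph of $G$ is $\eta(t)$-spectrally independent. Then the Glauber dynamics on $G$ at fugacity $\lambda$ has spectral gap at least $\e^{-J}/((1+\lambda)n)$.
\end{lemma}

For the mixing time we quote the following result, specialized to the hardcore model.

\begin{proposition}[\cite{CLV21}]\label{prop:clv}
Let $G$ have $n$ vertices and maximum degree $\Delta$. Suppose that the hardcore model on every induced subgraph of $G$ is $\eta$-spectrally independent and has all marginals in $[b,1-b]$, where $b>0$. Then the Glauber dynamics on $G$ has mixing time $O_{\Delta,b,\eta}(n\log n)$.
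\end{proposition}

\begin{proof}[Proof of the remaining parts of Theorems~\ref{thm:tree} and~\ref{thm:hardcore}]
For matchings, apply Lemma~\ref{lem:gap} to the line graph of the tree. It has $n-1$ vertices, and its induced subgraphs are line graphs of forests. Theorem~\ref{thm:girth} allows $\eta(t)=1+2t$, so $J=2\lambda$.

For the hardcore model, Lemmas~\ref{lem:vertex} and~\ref{lem:local} allow $\eta(t)=\bigl(1-\sqrt{\min\{t,\theta\}}\bigr)^{-2}$. This is $1+O(\sqrt t)$ near $0$ and at most $36/\delta^2$ everywhere, so $J=O_\delta(1)$.

Finally, consider the mixing time. If $\lambda\le1/(2\Delta)$, the identity coupling of two states that differ at one vertex changes their distance by at most $(\lambda\Delta-1)/n\le-1/(2n)$ in expectation. Path coupling~\cite{BD97} then gives $O(n\log n)$. Otherwise $1/(2\Delta)<\lambda<\e^2$. All marginals lie between $\lambda/(1+\lambda)^{\Delta+1}$ and $\lambda/(1+\lambda)$, so Proposition~\ref{prop:clv} applies with $b$ depending only on $\Delta$.
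\end{proof}

\subsection{Integration in the fugacity (proof of Lemma~\ref{lem:gap})}

Let $f$ be a function on the independent sets of $G$. Take means and variances at fugacity $t$, put $Z(t)=\sum_St^{|S|}$, and define
\[
U(t)=\sum_St^{|S|}(f(S)-\E f)^2=Z\Var f,\qquad
D(t)=\sum_{(S,i)}t^{|S|}\bigl(f(S+i)-f(S)\bigr)^2,
\]
with $(S,i)$ as in \eqref{eq:dirichlet}. Let $c(t)=t\exp\int_0^t\frac{\eta(z)-1}{z}\,dz$, so that $c'/c=\eta/t$. We prove $U\le cD$ on $(0,\lambda]$ by induction on the number of vertices. At $t=\lambda$, this is the lemma, by \eqref{eq:dirichlet}.

With no vertices, both sides vanish. Otherwise let $U_i,D_i$ be the same quantities for the function $f(\,\cdot+i)$ on the graph obtained by deleting $i$ and its neighbors. Differentiating $t^{|S|}$ gives one term $t^{|S|-1}$ for each $i\in S$, so $D'=\sum_iD_i$. In $U'$, the term from differentiating $\E f$ vanishes, and
\[
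U'=\sum_i\sum_{S\ni i}t^{|S|-1}(f(S)-\E f)^2
=\sum_iU_i+\frac Zt\sum_i\frac{\Cov(f,X_i)^2}{\mu_i}
\le\sum_iU_i+\frac\eta t\,U ,
\]
by Proposition~\ref{prop:dual}(c). The induction hypothesis now gives
\[
(U/c)'\le\sum_iU_i/c\le\sum_iD_i=D'.
\]
As $t\to0$, both $U/c$ and $D$ tend to $\sum_i(f(\{i\})-f(\varnothing))^2$. Hence $U/c\le D$.\qed

\begin{thebibliography}{CCCYZ25}

\bibitem[AASV21]{AASV21}
Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong.
Fractionally log-concave and sector-stable polynomials: counting planar matchings and more.
In \emph{STOC}, 2021.

\bibitem[ALO20]{ALO20}
N.~Anari, K.~Liu, and S.~Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the hardcore model.
In \emph{FOCS}, 2020.

\bibitem[BD97]{BD97}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In \emph{FOCS}, 1997.

\bibitem[BGKNT07]{BGKNT07}
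M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair, and P.~Tetali.
Simple deterministic approximation algorithms for counting matchings.
In \emph{STOC}, 2007.

\bibitem[CCCYZ25]{CCCYZ25}
Xiaoyu Chen, Zejia Chen, Zongchen Chen, Yitong Yin, and Xinyuan Zhang.
Rapid mixing on random regular graphs beyond uniqueness.
arXiv:2504.03406, 2025.

\bibitem[CCZ26]{CCZ26}
Xiaoyu Chen, Zejia Chen, and Xinyuan Zhang.
Degree-free spectral independence for log-concave Holant measures.
arXiv:2609.18835, 2026.

\bibitem[CE22]{CE22}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
In \emph{FOCS}, 2022.

\bibitem[CFYZ21]{CFYZ21}
X.~Chen, W.~Feng, Y.~Yin, and X.~Zhang.
Rapid mixing of Glauber dynamics via spectral independence for all degrees.
In \emph{FOCS}, 2021.

\bibitem[CLV21]{CLV21}
Z.~Chen, K.~Liu, and E.~Vigoda.
Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion.
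In \emph{STOC}, 2021.

\bibitem[CYYZ24]{CYYZ24}
Xiaoyu Chen, Xiongxin Yang, Yitong Yin, and Xinyuan Zhang.
Spectral independence beyond total influence on trees and related graphs.
arXiv:2404.04668, 2024.

\bibitem[EH\v{S}V23]{EHSV23}
C.~Efthymiou, T.~P.~Hayes, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
Optimal mixing via tensorization for random independent sets on arbitrary trees.
In \emph{RANDOM}, 2023.

\bibitem[HL72]{HL72}
O.~J.~Heilmann and E.~H.~Lieb.
Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.}, 25:190--232, 1972.

\bibitem[KS66]{KS66}
H.~Kesten and B.~P.~Stigum.
Additional limit theorems for indecomposable multidimensional Galton--Watson processes.
\emph{Ann. Math. Statist.}, 37, 1966.

\bibitem[MY26]{MY26}
T.~Miao and Y.~Yin.
Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\bibitem[vdB99]{vdB99}
J.~van den Berg.
On the absence of phase transition in the monomer-dimer model.
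In \emph{Perplexing Problems in Probability}. Birkh\"auser, 1999.

\bibitem[WF09]{WF09}
Y.~Watanabe and K.~Fukumizu.
Graph zeta function in the Bethe free energy and loopy belief propagation.
In \emph{NIPS}, 2009.

\end{thebibliography}

\end{document}
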